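\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\PTR}{PTR}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\intercal}

\begin{document}
\title{Minimax Estimation of the Kronecker Covariance Model\\ with Any Number of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the minimax rate for estimating an $n\times n$ Kronecker product covariance matrix, and its inverse, from $T$ observations with kurtosis at most $\kappa$. If the factors have dimensions $n_1,\dots,n_v$, the relative error is of order $\min\{1,\sqrt{\kappa N/T}\}$, where $N=\max_jn_j$ for the Frobenius norm, $N=\sum_jn_j$ for the spectral norm and $N=\sum_jn_j^2$ for the entrywise $\ell_1$ norm. The constants are absolute, and the number, sizes and eigenvalues of the factors are unrestricted. For factors of bounded size, the condition $\log^3n/T\to0$ of Linton and Tang becomes $T\to\infty$ in the Frobenius norm and $\log n/T\to0$ in the other two, and both conditions are necessary. We also improve the rate of their quadratic form estimator under their own assumptions, and show that it is minimax when only marginal moments are bounded.
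\end{abstract}

\textit{Some key words:} Covariance matrix; Kronecker product; Kurtosis; Minimax rate; Partial trace; Precision matrix

\section{Introduction}

Portfolio weights, generalised least squares and Wald statistics all require an estimate of a covariance matrix or of its inverse. When the dimension $n$ is large relative to the sample size $T$, some structure has to be imposed. For data classified in several ways, say by country, industry and size, a natural structure is
\begin{equation}\label{model}
\Sigma=\sigma^2\,\Sigma_1\otimes\cdots\otimes\Sigma_v,\qquad n=n_1\cdots n_v,
\end{equation}
where $\Sigma_j$ is $n_j\times n_j$ and $n_j\ge2$. We ask how accurately $\Sigma$ and $\Sigma^{-1}$ can be estimated in this model, and in particular what it costs to let the number of factors $v$ grow.

Hafner, Linton and Tang (2020) studied the model with $n$ and $T$ growing together. Linton and Tang (2019) introduced the quadratic form estimator, which is built from partial traces of the sample covariance matrix. Their Theorem 4.1 bounds six losses: the relative errors for $\Sigma$ and for $\Sigma^{-1}$ in the Frobenius, entrywise $\ell_1$ and spectral norms. If $\log^3n/T\to0$ and $\|\Sigma\|_F^2=O(n^{\beta_1})$, each is
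\begin{equation}\label{LT}
O_p\bigg(\sqrt{\frac{\log^3n}{n^{2-\beta_1}T}}+\frac{\log^2n}{T}\bigg).
\end{equation}
They assume factors of bounded size with eigenvalues bounded away from zero, moments of all orders, and a kurtosis matrix dominated entry by entry by a multiple of the normal one. The last condition is restrictive. For $\Sigma=I$ it forbids positive correlation between squared coordinates, and so excludes a common volatility factor.

Later work has concentrated on normal data or on two factors. McCormack and Hoff (2023) showed that the quadratic form estimator is inefficient, and found Frobenius rates for it when $v$ is fixed and the data are normal or elliptical. For the normal maximum likelihood estimator, Franks et al.\ (2021) obtained Fisher--Rao bounds free of condition numbers when $nT\gtrsim v^2\max_jn_j^3$, and He and Cheng (2026) lowered this threshold to $v^2\max_jn_j^2$. Puchkin and Rakhuba (2024) proved dimension-free Frobenius bounds for two factors under exponential moment conditions. Under bounded kurtosis alone, the optimal spectral rate for an unstructured matrix ($v=1$) is due to Abdalla and Zhivotovskiy (2022) and Oliveira and Rico (2022).

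In this article we find the minimax rate of all six losses under bounded kurtosis, up to absolute constants and for every $v$, $n_1,\dots,n_v$ and $T$. This covers growing factors, which Linton and Tang left open. One estimator attains all six rates. The Frobenius rate does not depend on $v$ at all. The reason is that the $v$ partial traces cannot all be noisy at once: the \emph{sum} of their squared errors is of order $\kappa/T$ (Lemma \ref{bessel}). For factors of bounded size, we also obtain the rates of the quadratic form estimator under three moment conditions. One of these results improves \eqref{LT} under the original assumptions.

Several tools are borrowed. Lemma \ref{bessel} combines Bessel's inequality with a fourth moment argument of the kind used for random quantum measurements (Ambainis and Emerson, 2007). Our preliminary estimator uses the geodesic convexity of the likelihood (Wiesel, 2012; Franks et al., 2021), the variational method for quadratic forms (Oliveira, 2016; Catoni and Giulini, 2017; Zhivotovskiy, 2021), and medians of means (see Lugosi and Mendelson, 2019).

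Section 2 describes the model, Section 3 the estimators and Section 4 the results. Section 5 concludes. Proofs are in Appendix A, and the standard results that they use are stated in Appendix B.

\subsection{Notation}

We write $\|A\|_F$, $\|A\|_{\ell_2}$ and $\|A\|_1=\sum_{i,j}|a_{i,j}|$ for the Frobenius, spectral and entrywise $\ell_1$ norms. Each satisfies $\|A\otimes B\|=\|A\|\|B\|$. We put $\langle A,B\rangle=\tr(A^\T B)$, and $\preceq$ is the positive semidefinite order. A \emph{product vector} has the form $u_1\otimes\cdots\otimes u_v$ with $u_h\in\R^{n_h}$. For an $n_h\times n_h$ matrix $A$, let $A^{[h]}=I\otimes\cdots\otimes A\otimes\cdots\otimes I$, with $A$ in position $h$. The letters $c,C$ denote absolute positive constants that may change from line to line. For $\bullet\in\{F,\ell_2,1\}$ the six losses are
\[
L_\bullet^{\pm}(A,\Sigma)=\frac{\|A-\Sigma^{\pm1}\|_\bullet}{\|\Sigma^{\pm1}\|_\bullet},
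\]
and we put
\[
N_F=d=\max_jn_j,\qquad N_{\ell_2}=\sum_jn_j,\qquad N_1=\sum_jn_j^2 .
\]

\section{The Model and Identification}

We observe independent vectors $y_1,\dots,y_T\in\R^n$ with unknown mean $\mu$ and positive definite covariance matrix \eqref{model}. The normalisation $\tr\Sigma_j=n_j$ identifies the parameters. Indeed, let the partial trace $\PTR_h(M)$ be the $n_h\times n_h$ matrix defined by $\langle\PTR_h(M),A\rangle=\langle M,A^{[h]}\rangle$ for all $A$. Then
\[
\sigma^2=\frac{\tr\Sigma}{n},\qquad \rho_h:=\frac{\Sigma_h}{\tr\Sigma_h}=\frac{\PTR_h(\Sigma)}{\tr\Sigma}.
\]

\section{Estimation}

Let $M_T=(T-1)^{-1}\sum_t(y_t-\bar y)(y_t-\bar y)^\T$. The quadratic form estimator is
\[
\tilde\Sigma=\frac{\tr M_T}{n}\,\tilde\Sigma_1\otimes\cdots\otimes\tilde\Sigma_v,\qquad \tilde\Sigma_h=\frac{n_h\PTR_h(M_T)}{\tr M_T}.
\]
Linton and Tang divide by $T$ in $M_T$, which multiplies $\tilde\Sigma$ by $1-1/T$.

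Small errors in the factors can accumulate into an error in the overall scale, so we also use two \emph{rescaled} estimators. Compute $R=\tilde\Sigma_1\otimes\cdots\otimes\tilde\Sigma_v$ from the first $\lfloor T/2\rfloor$ observations. Let $M'$ be the unbiased sample covariance matrix of the others, and put
\[
\check\Sigma=\frac{\tr(M'R)}{\tr(R^2)}\,R,\qquad \check\Theta=\frac{\tr(R^{-2})}{\tr(M'R^{-3})}\,R^{-1}.
\]
They estimate $\Sigma$ and $\Sigma^{-1}$. Here and below, a matrix whose definition fails, for example through a zero denominator, is replaced by the identity.

Large or ill-conditioned factors require more work. We first find a Kronecker transformation that makes every factor well conditioned, and then apply partial traces or medians of means to the transformed data. The construction is given in Section \ref{sec:upper}.

\section{The Rate of Convergence}

Our main result needs one assumption.

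\begin{assumption}\label{kurt}
$\E[u^\T(y_t-\mu)]^4\le\kappa\,(u^\T\Sigma u)^2$ for every $t$ and every product vector $u$.
\end{assumption}

This holds for normal data, for linear transformations of independent standardised variables with bounded fourth moments, and for either of these multiplied by an independent scalar with bounded kurtosis. Let $\mathcal P(\kappa)$ be the class of all distributions that satisfy \eqref{model} and Assumption \ref{kurt}.

\begin{thm}\label{main}
Let $v\ge1$, $n_1,\dots,n_v\ge2$, $T\ge1$ and $\kappa\ge4$, and let the observations be i.i.d.
\begin{enumerate}[(i)]
\item There is a positive definite Kronecker product estimator $\hat\Sigma$ such that, for every distribution in $\mathcal P(\kappa)$, each of the six losses and all $0<r\le1$,
\[
\Pp\big(L_\bullet^\pm(\hat\Sigma^{\pm1},\Sigma)>r\big)\le\frac{C\kappa N_\bullet}{Tr^2}.
\]
\item For each of the six losses and every matrix-valued estimator $A$,
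\[
\sup_{\mathcal P(\kappa)}\Pp\Big(L_\bullet^\pm(A,\Sigma)\ge c\min\big\{1,\sqrt{\kappa N_\bullet/T}\big\}\Big)\ge\frac1{12}.
\]
\end{enumerate}
Consequently $\inf_A\sup_{\mathcal P(\kappa)}\E\min\{1,L_\bullet^\pm(A,\Sigma)\}\asymp\min\{1,\sqrt{\kappa N_\bullet/T}\}$, with absolute constants.
\end{thm}

Suppose that $\kappa$ and the $n_j$ are bounded, so that $v\asymp\log n$. Then the Frobenius rate is $T^{-1/2}$, however large $n$ is, and the other two rates are $\sqrt{\log n/T}$.

The distributions used in part (ii) obey the kurtosis bound for all $u\in\R^n$, and their covariance matrices have eigenvalues in $[1/2,2]$. In particular they have $\beta_1=1$. Weak cross-sectional correlation therefore does not by itself produce the factor $n^{2-\beta_1}$ in \eqref{LT}. That gain, like the faster rates known for normal data, requires more than bounded kurtosis.

For $\Sigma$ in the Frobenius norm, the optimal rate is attained in closed form, and the dimensions can be replaced by effective ranks.

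\begin{thm}\label{frob}
Suppose Assumption \ref{kurt} holds and $T\ge4$. Let $r_h=(\tr\Sigma_h)^2/\|\Sigma_h\|_F^2\le n_h$. Then
\[
\frac{\E\|\check\Sigma-\Sigma\|_F^2}{\|\Sigma\|_F^2}\le\frac{55\,\kappa\max_hr_h}{T}.
\]
\end{thm}

We now return to the setting of Linton and Tang.

\begin{assumption}\label{bounded}
$\max_jn_j\le C$ and $\min_j\lambda_{\min}(\Sigma_j)\ge c$.
\end{assumption}

\begin{thm}\label{qf}
Suppose Assumption \ref{bounded} holds and $T\ge2$. Each bound below holds along any sequence on which its rate tends to zero.
\begin{enumerate}[(i)]
\item If $\max_iT^{-1}\sum_t\E(y_{t,i}-\mu_i)^6\le C\sigma^6$, then the two Frobenius losses of $\tilde\Sigma^{\pm1}$ are $O_p(\sqrt{\log n/T})$, and the other four are $O_p(\log n/\sqrt T)$.
\item If Assumption \ref{kurt} holds with $\kappa$ fixed, then all six losses of $\tilde\Sigma^{\pm1}$ are $O_p(\sqrt{\log n/T})$. Moreover $L_F^+(\check\Sigma,\Sigma)$ and $L_F^-(\check\Theta,\Sigma)$ are $O_p(T^{-1/2})$.
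\item If $\var((y_t-\mu)\otimes(y_t-\mu))\le C\var(z\otimes z)$ entrywise for all $t$, where $z\sim N(0,\Sigma)$, then all six losses of $\tilde\Sigma^{\pm1}$ are
\[
O_p\bigg(\frac{\|\Sigma\|_F}{\tr\Sigma}\cdot\frac{\log n}{\sqrt T}\bigg).
\]
\end{enumerate}
\end{thm}

Parts (i) and (iii) each use only some of the hypotheses behind \eqref{LT}. For fixed $\sigma^2$, the rate in (iii) is $\{\log^2n/(n^{2-\beta_1}T)\}^{1/2}$. This removes a logarithm from the first term of \eqref{LT} and removes the second term altogether. No condition on $T$ is needed either, because Assumption \ref{bounded} gives $\|\Sigma\|_F^2/(\tr\Sigma)^2\le\prod_h\lambda_{\max}(\rho_h)\le n^{-c}$.

The rates in (ii) are optimal by Theorem \ref{main}, provided the rescaled estimators are used for the Frobenius norm. The next result shows that (i) is optimal, and that (iii) is optimal in two of the three norms when $\beta_1=1$.

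\begin{thm}\label{lower2}
Let $n_1=\dots=n_v=2$. For each loss listed below and every estimator, there is a distribution of the stated kind, satisfying \eqref{model} and Assumption \ref{bounded}, under which the loss is at least the stated amount with probability at least $1/7$.
\begin{enumerate}[(i)]
\item Data with mean zero and $|y_{t,i}|=1$: $c\min\{1,\sqrt{\log n/T}\}$ for $L_F^\pm$, and $c\min\{1,\log n/\sqrt T\}$ for $L_{\ell_2}^\pm$ and $L_1^\pm$.
\item Normal data with the eigenvalues of $\Sigma$ in $[1/2,2]$: $c\log n/\sqrt{nT}$ for $L_{\ell_2}^\pm$ and $L_1^\pm$.
\end{enumerate}
\end{thm}

\section{Concluding Remarks}

Under bounded kurtosis, the difficulty of the Kronecker model is measured by $\max_jn_j$, $\sum_jn_j$ or $\sum_jn_j^2$, according to the norm, and is the same for $\Sigma$ and $\Sigma^{-1}$. For bounded, well-conditioned factors, closed-form estimators attain all the rates.

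Two questions remain. The estimator in Theorem \ref{main}(i) uses the value of $\kappa$ and searches over nets, and we do not claim that it can be computed efficiently when the factors are large. Also, our tail bound is polynomial, and we have not determined the optimal dependence on the confidence level.

\appendix
\section{Appendix}

Except in Section \ref{sec:qf}, we write $\Sigma=s\bigotimes_h\Sigma_h$ and normalise the factors as convenient.

\subsection{Three Lemmas}

For a random positive semidefinite matrix $M$, define
\[
D=\frac{M-\Sigma}{\tr\Sigma},\qquad D_h=\PTR_h(D)-\tr(D)\rho_h,\qquad Z^2=(\tr D)^2+\frac25\sum_h\|D_h\|_F^2 .
\]
Put $\hat\tau=\tr M/\tr\Sigma=1+\tr D$ and $\hat\rho_h=\PTR_h(M)/\tr M$. Then $\tr D_h=0$ and $\hat\rho_h-\rho_h=D_h/\hat\tau$. Hence
\begin{equation}\label{Z}
Z\le\tfrac12\quad\Longrightarrow\quad\hat\tau\ge\tfrac12\ \text{ and }\ \sum_h\|\hat\rho_h-\rho_h\|_F^2\le10Z^2 .
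\end{equation}

\begin{lemma}\label{bessel}
Suppose that $\E[u^\T(M-\Sigma)u]^2\le\epsilon^2(u^\T\Sigma u)^2$ for every product vector $u$. Then
\begin{enumerate}[(i)]
\item $\E Z^2\le\epsilon^2$;
\item $\E\langle M-\Sigma,P\rangle^2\le\epsilon^2\langle\Sigma,P\rangle^2$ for every Kronecker product $P$ of positive semidefinite matrices.
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii), $P$ is a sum of matrices $uu^\T$ with $u$ a product vector, so Minkowski's inequality applies.

For (i), fix $D$. Let $g=\bigotimes_hg_h$ with independent $g_h\sim N(0,I_{n_h})$, and put $w_h=g_h^\T\rho_hg_h$ and $w=\prod_hw_h=g^\T\Sigma g/\tr\Sigma$. Let $Q$ be the probability measure with density $w$ relative to the law of $(g_h)$. The $g_h$ are still independent under $Q$. For $f=g^\T Dg/w$ we have
\[
\E_Qf=\tr D,\qquad \E_Q[f\mid g_h]-\E_Qf=\frac{q_h}{w_h},\quad\text{where }q_h=g_h^\T D_hg_h .
\]
These are the orthogonal projections of $f$ on the constants and on the centred functions of $g_h$. Those $v+1$ subspaces are mutually orthogonal, so
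\[
\E_g\frac{(g^\T Dg)^2}{w}=\E_Qf^2\ge(\tr D)^2+\sum_h\E_g\frac{q_h^2}{w_h}.
\]
As $\tr D_h=0$ and $\tr\rho_h=1$, the normal moment formulae give $\E_gq_h^2=2\|D_h\|_F^2$ and
\[
\E_gq_h^2w_h=2\|D_h\|_F^2+8\tr(D_h^2\rho_h)\le10\|D_h\|_F^2 .
\]
By Cauchy--Schwarz, $\E_g(q_h^2/w_h)\ge\frac25\|D_h\|_F^2$. Thus $Z^2\le\E_g[(g^\T Dg)^2/w]$. Taking the expectation over $M$ gives $\E Z^2\le\epsilon^2\E_gw=\epsilon^2$.
\end{proof}

With $\dot y_t=y_t-\mu$ we have $M_T=T^{-1}\sum_t\dot y_t\dot y_t^\T-\{T(T-1)\}^{-1}\sum_{t\ne t'}\dot y_t\dot y_{t'}^\T$. The two sums are uncorrelated, so for symmetric $A$,
\begin{equation}\label{var}
\E\langle M_T-\Sigma,A\rangle^2=\frac1{T^2}\sum_t\var(\dot y_t^\T A\dot y_t)+\frac{2\tr(A\Sigma A\Sigma)}{T(T-1)} .
\end{equation}
Under Assumption \ref{kurt}, Lemma \ref{bessel} therefore applies to $M_T$ with $\epsilon^2=(\kappa+1)/T$.

\begin{lemma}\label{perturb}
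Let $\Sigma'=s'\bigotimes_h\Sigma_h'$ with symmetric factors, and $E_h=\Sigma_h^{-1/2}\Sigma_h'\Sigma_h^{-1/2}-I$. If $\eta:=|s'/s-1|+\sum_h\|E_h\|_F\le1/2$, then all six losses $L_\bullet^\pm(\Sigma'^{\pm1},\Sigma)$ are at most $4\eta$.
\end{lemma}

\begin{proof}
For $A$ positive definite and $E$ symmetric, $\|A^{1/2}EA^{1/2}\|_\bullet\le\|E\|_F\|A\|_\bullet$ in all three norms. This is clear for the Frobenius and spectral norms. For the third, let $S$ be the matrix of signs of $A^{1/2}EA^{1/2}$. Then
\[
\|A^{1/2}EA^{1/2}\|_1=\langle E,A^{1/2}SA^{1/2}\rangle\le\|E\|_F\{\tr(SASA)\}^{1/2}\le\|E\|_F\|A\|_1 .
\]
Since $\|(I+E_h)^{-1}-I\|_F\le2\|E_h\|_F$, each factor and its inverse have relative error at most $2\|E_h\|_F$. Expanding the Kronecker product bounds each loss by $e^{2\eta}-1\le4\eta$.
\end{proof}

The cosine of the Frobenius angle between two Kronecker products is the product of the cosines between their factors. Hence
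\begin{equation}\label{angle}
\sin^2\angle\Big(\bigotimes_hA_h,\bigotimes_hA_h'\Big)\le\sum_h\sin^2\angle(A_h,A_h')\le\sum_h\frac{\|A_h'-A_h\|_F^2}{\|A_h\|_F^2}.
\end{equation}

\begin{lemma}\label{scale}
Let $X=\bigotimes_hX_h$, where $\frac14X_h\preceq\Sigma_h^{-1}\preceq4X_h$. Put
\[
\Lambda_h=\frac{\|X_h^{-1/2}(\Sigma_h^{-1}-X_h)X_h^{1/2}\|_F^2}{\|X_h\|_F^2},\qquad\Lambda=\sum_h\Lambda_h,\qquad\zeta=\frac{\tr(MX^3)}{\tr(\Sigma X^3)}-1,
\]
and $\hat a=\tr(X^2)/\tr(MX^3)$. If $\sqrt\Lambda+|\zeta|\le c$, then $L_F^-(\hat aX,\Sigma)\le C(\sqrt\Lambda+|\zeta|)$.
\end{lemma}

\begin{proof}
For symmetric $\Delta$ we have $\|\Delta\|_F\le\|X_h^{-1/2}\Delta X_h^{1/2}\|_F$, as one sees in an eigenbasis of $X_h$. Let $aX$ be the orthogonal projection of $\Sigma^{-1}$ on the span of $X$. By \eqref{angle}, the loss is at most $\sqrt\Lambda+|\hat a/a-1|$.

Put $F_h=X_h^{-1/2}\Sigma_h^{-1}X_h^{-1/2}$. Then
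\[
\frac a{\hat a}=(1+\zeta)\prod_h\omega_h,\qquad\omega_h=\frac{\tr(F_hX_h^2)}{\tr(X_h^2)}\cdot\frac{\tr(F_h^{-1}X_h^2)}{\tr(X_h^2)} .
\]
Let $f$ be a random eigenvalue of $F_h$, the one with unit eigenvector $u$ having probability $u^\T X_h^2u/\tr(X_h^2)$. Then $f\ge1/4$, $\E(f-1)^2=\Lambda_h$ and $\omega_h=\E f\,\E f^{-1}$. Therefore
\[
1\le\omega_h\le\Big(\E\frac{f+f^{-1}}2\Big)^2=\Big(1+\E\frac{(f-1)^2}{2f}\Big)^2\le e^{4\Lambda_h}.
\]
So $1\le\prod_h\omega_h\le e^{4\Lambda}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{frob}}

Each half of the sample has at least $2T/5$ observations, so Lemma \ref{bessel} applies to each with $\epsilon^2=5\kappa/T$. By orthogonality,
\[
\frac{\|\check\Sigma-\Sigma\|_F^2}{\|\Sigma\|_F^2}=\sin^2\angle(R,\Sigma)+\frac{\langle M'-\Sigma,R\rangle^2}{\|R\|_F^2\|\Sigma\|_F^2}.
\]
Given $R$, the second term has mean at most $\epsilon^2$ by Lemma \ref{bessel}(ii). Let $Z$ refer to the first half. If $Z\le1/2$, the first term is at most $10Z^2\max_hr_h$ by \eqref{Z} and \eqref{angle}. Otherwise it is at most $1\le4Z^2$. Lemma \ref{bessel}(i) completes the proof.\qed

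\subsection{Proof of Theorem \ref{main}(i)}\label{sec:upper}

The differences $x_t=(y_{2t}-y_{2t-1})/\sqrt2$ are i.i.d., with mean zero and covariance matrix $\Sigma$. They satisfy Assumption \ref{kurt} with constant $(\kappa+3)/2\le\kappa$. So do their images under any invertible Kronecker product. Lemma \ref{bessel} applies to the second moment matrix of $b$ such vectors with $\epsilon^2=\kappa/b$. We split the differences into four groups of size $m=\lfloor T/8\rfloor$, and begin with an auxiliary lemma.

\subsubsection{Lemma \ref{pilot}}

\begin{lemma}\label{pilot}
Let $m\ge C\kappa d$. From the first two groups one can construct positive definite $B_1,\dots,B_v$ such that, with probability at least $1-C\kappa/m$, every matrix $B_h^{1/2}\Sigma_hB_h^{1/2}$ has condition number at most $11/10$.
\end{lemma}

Neither the sample size nor the probability involves $v$, so a plain union bound over the factors is not available.

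\begin{proof}
\emph{Step 1: a crude bound for quasi-maximum likelihood.} Let $M$ be the second moment matrix of the first group. Choose $A=\bigotimes_hA_h$, with $A_h$ positive definite and $\det A_h=1$, so that $\tr(MA)$ is at most $3/2$ times its infimum over such matrices.

Normalise $\det\Sigma_h=1$ and write $\Sigma_h^{1/2}A_h\Sigma_h^{1/2}=e^{H_h}$, so that $\tr H_h=0$. With $\bar M=\Sigma^{-1/2}M\Sigma^{-1/2}$, the objective is proportional to
\[
f(H)=\frac1n\tr\Big(\bar M\bigotimes_he^{H_h}\Big).
\]
Put $\ell_h=\log(\tr(e^{H_h})/n_h)\ge0$, $\ell(H)=\sum_h\ell_h$ and $P_h=e^{H_h-\ell_hI}$. Then $\tr P_h=n_h$, and the eigenvalues $p$ of $P_h$ satisfy
\begin{equation}\label{stein}
\sum_p(p-1-\log p)=-\log\det P_h=n_h\ell_h .
\end{equation}

Let $\theta$ have density $\|\theta\|_2^2/n_h$ relative to $N(0,P_h)$, and let $\nu_h$ be the law of $\theta/\|\theta\|_2$. Then $\int uu^\T d\nu_h=P_h/n_h$. For $P_h=I$ this law is the uniform measure $\pi_h$ on the sphere. The divergence of $\nu_h$ from $\pi_h$ is at most that between the corresponding laws of $\theta$, so
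\begin{align*}
\KL(\nu_h\|\pi_h)&\le\E_{\theta\sim N(0,P_h)}\Big[\frac{\|\theta\|_2^2}{2n_h}\big\{\theta^\T(I-P_h^{-1})\theta-\log\det P_h\big\}\Big]\\
&=\frac{\|P_h-I\|_F^2}{n_h}+\frac{n_h\ell_h}2\le\frac52n_h\ell_h .
\end{align*}
The last step uses \eqref{stein}, \eqref{phi} and $p\le n_h$. Let $\nu_H$ and $\pi$ be the laws of $u=\bigotimes_hu_h$ with independent $u_h\sim\nu_h$ and $u_h\sim\pi_h$, respectively. Then
\[
f(H)=e^{\ell(H)}\int u^\T\bar Mu\,d\nu_H,\qquad\KL(\nu_H\|\pi)\le\tfrac52d\,\ell(H).
\]

For a unit product vector $u$, the variable $\xi=(u^\T\Sigma^{-1/2}x_t)^2$ is nonnegative with $\E\xi=1$ and $\E\xi^2\le\kappa$. So $\E e^{\lambda(1-\xi)}\le e^{\kappa\lambda^2/2}$ for $\lambda>0$. Take $\lambda=1/(4\kappa)$. By Fubini's theorem and Markov's inequality, with probability at least $1-e^{-m/(64\kappa)}$,
\[
\log\int\exp\{\lambda m(1-u^\T\bar Mu)\}\,d\pi\le\frac m{32\kappa}+\frac m{64\kappa}.
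\]
If $m\ge160\kappa d$ and $\ell(H)\le1$, then $\KL(\nu_H\|\pi)\le m/(64\kappa)$, and (B1) gives $\int(1-u^\T\bar Mu)\,d\nu_H\le1/4$. On this event,
\begin{equation}\label{lowtail}
f(H)\ge\tfrac34e^{\ell(H)}\qquad\text{for all $H$ with }\ell(H)\le1 .
\end{equation}
Also $f(0)\le5/4$ with probability at least $1-16\kappa/m$, by Lemma \ref{bessel}(ii).

Suppose that both events occur and $\ell(H)>1$. Then $\ell(tH)=1$ for some $t\in(0,1)$, and $f(tH)\ge3e/4>2>f(0)$. The map $t\mapsto f(tH)$ is a nonnegative combination of exponentials, hence convex, so $f(H)>2$. It follows that $\inf f\in[3/4,5/4]$. Thus the required $A$ exists, has $f(H)\le15/8$, and has $\ell(H)\le1$. By \eqref{stein}, every eigenvalue of $P_h$ is at least $e^{-n_h-1}$. The trace-one factors $\rho_h$ of the covariance matrix of $A^{1/2}x_t$ have the same eigenvalues as $P_h/n_h$, so
\begin{equation}\label{crude}
\lambda_{\min}(\rho_h)\ge e^{-2d}\qquad\text{for all }h .
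\end{equation}

\emph{Step 2: refinement.} Condition on the first group, assume \eqref{crude}, and multiply the second group by $A^{1/2}$. Divide it into blocks of length $b=\lceil4\cdot10^5\kappa\rceil$. Keep the largest possible odd number $K$ of blocks, so that $K\asymp m/\kappa$. Each block has its own $\hat\tau$, $D_h$ and $\hat\rho_h$.

Call a block \emph{bad for $(h,u)$} if $|u^\T D_hu|>u^\T\rho_hu/100$. Lemma \ref{bessel}(ii) gives $\E(u^\T D_hu)^2\le4(\kappa/b)(u^\T\rho_hu)^2$, so this has probability at most $1/10$. Let $\mathcal F_h$ be the event that, for some $u\in\R^{n_h}$, at least $K/4$ blocks are bad for $(h,u)$. We bound its probability in two ways.

First, the set of bad blocks is determined by the signs of $2K$ quadratic polynomials in $u$. By (B2) and (B3),
\[
\Pp(\mathcal F_h)\le8(32eK/n_h)^{n_h}e^{-K/2048}\le e^{-c_1K}
\]
for $K\ge Cd$, where $c_1\le1/4$ is an absolute constant.

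Second, let $\gamma_h=\Pp(\|D_h\|_F>e^{-2d}/100)$. By \eqref{crude}, a block with $\|D_h\|_F\le e^{-2d}/100$ is bad for no $u$. Hence $\Pp(\mathcal F_h)\le2^K\gamma_h^{K/4}=(16\gamma_h)^{K/4}$.

Using the second bound when $16\gamma_h\le1/e$, and the first otherwise, we get $\Pp(\mathcal F_h)\le16e\gamma_he^{-c_1K}$. Lemma \ref{bessel}(i) and Markov's inequality give $\sum_h\gamma_h\le e^{4d}$. Therefore $\sum_h\Pp(\mathcal F_h)\le Ce^{-c_1K/2}$ for $K\ge Cd$. In addition, each block has $\hat\tau<1/2$ with probability at most $1/10$. By Hoeffding's inequality, fewer than $K/4$ blocks do so, except with probability $e^{-cK}$.

Let $q_h(u)$ be the median of $u^\T\hat\rho_hu$ over the blocks. Outside the events above, whose total probability is at most $C\kappa/m$,
\[
|q_h(u)/u^\T\rho_hu-1|\le1/50\qquad\text{for all $h$ and all }u\ne0 .
\]
Choose any positive definite $\bar\rho_h$ that satisfies the same inequalities in place of $\rho_h$, and put $B_h=A_h^{1/2}\bar\rho_h^{-1}A_h^{1/2}$. The eigenvalues of $B_h\Sigma_h$ are proportional to those of $\bar\rho_h^{-1}\rho_h$. The ratio of the largest to the smallest is at most $(51/49)^2<11/10$.
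\end{proof}

\subsubsection{Proof of Theorem \ref{main}(i)}

We first construct a separate estimator for each loss. We may assume that $T\ge C\kappa N_\bullet$ and $r\le c$, since the remaining cases follow by enlarging the constant. The loss $L_F^+$ is covered by Theorem \ref{frob}.

For the others, condition on the first two groups and assume the conclusion of Lemma \ref{pilot}. Normalise the factors so that $G_h:=B_h^{1/2}\Sigma_hB_h^{1/2}$ has trace $n_h$. Then $G_h$ belongs to
\[
\mathcal G_h=\{G'\text{ symmetric}:\ \tr G'=n_h,\ \|G'-I\|_{\ell_2}\le1/10\}.
\]
Let $B=\bigotimes_hB_h$. The vectors $z_t=B^{1/2}x_t$ of the third group have covariance matrix $G=s\bigotimes_hG_h$.

\medskip\noindent\emph{The $\ell_1$ norm.} Let $M$ be the second moment matrix of the $z_t$, and take
\[
\Sigma'=B^{-1/2}\Big(\tr(M)\bigotimes_h\hat\rho_h\Big)B^{-1/2}.
\]
The norms $\|E_h\|_F$ in Lemma \ref{perturb} are unchanged by a congruence applied to both matrices. So $\|E_h\|_F\le\frac{10}9n_h\|\hat\rho_h-G_h/n_h\|_F$. When $Z\le1/2$, \eqref{Z} and Cauchy--Schwarz give $\eta\le C\sqrt{N_1}\,Z$. As $\E Z^2\le\kappa/m$, the bounds for $L_1^+$ and $L_1^-$ follow.

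\medskip\noindent\emph{The spectral norm.} Let $\mathcal N_h$ be a net as in (B4), and let $\mathcal N$ be the set of product vectors with factors in these nets. With $N=N_{\ell_2}$ we have $|\mathcal N|\le9^N$. Divide the $z_t$ into $2N+1$ blocks of length $b\asymp m/N$, and let $q(u)$ be the median of the block means of $(u^\T z_t)^2$. Fix $0<\epsilon\le1/2$ and put $p=\kappa/(b\epsilon^2)$. By Chebyshev's inequality in each block,
\[
\Pp\Big(\max_{u\in\mathcal N}\Big|\frac{q(u)}{u^\T Gu}-1\Big|>\epsilon\Big)\le\min\{1,\,9^N2^{2N+1}p^{N+1}\}\le36p\le\frac{C\kappa N}{T\epsilon^2}.
\]
Choose $G'=s'\bigotimes_hG_h'$, with $G_h'\in\mathcal G_h$, to minimise $\max_{u\in\mathcal N}|\log(u^\T G'u/q(u))|$. This choice does not depend on $\epsilon$. Outside the displayed event, the function
\[
\phi(u)=\log\frac{u^\T G'u}{u^\T Gu}=\log\frac{s'}s+\sum_h\phi_h(u_h),\qquad\phi_h(u_h)=\log\frac{u_h^\T G_h'u_h}{u_h^\T G_hu_h},
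\]
satisfies $|\phi|\le4\epsilon$ on $\mathcal N$. Let $o_h$ be the oscillation of $\phi_h$ on $\mathcal N_h$. Since $\phi$ is additive and $\mathcal N$ is a product set, $\sum_ho_h\le8\epsilon$.

Fix $u^0\in\mathcal N$ and put $\Delta_h=G_h'-e^{\phi_h(u_h^0)}G_h$. Because $G_h,G_h'\in\mathcal G_h$, we have $|u^\T\Delta_hu|\asymp|\phi_h(u)-\phi_h(u_h^0)|$ for unit vectors $u$. By (B4), $|\phi_h-\phi_h(u_h^0)|\le Co_h$ on the whole sphere. Hence $|\phi|\le C\epsilon$ on all nonzero product vectors.

The matrix $G^{-1}G'$ has a basis of product eigenvectors, so $e^{-C\epsilon}G\preceq G'\preceq e^{C\epsilon}G$. The same order relations hold between $B^{-1/2}G'B^{-1/2}$ and $\Sigma$, and between their inverses. Both spectral losses are therefore at most $C\epsilon$.

\medskip\noindent\emph{The Frobenius norm of the inverse.} We approximate $G_h^{-1}$ by a Richardson iteration, with fresh data in each round. Put $V_h=B_h/\|B_h\|_F$ and $\mathcal Y_h=\{Y\text{ symmetric}:I/2\preceq Y\preceq2I\}$.

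We first describe one round. We are given matrices $U_h$ with $\|U_h\|_F\le2$ and a fresh batch of the $z_t$. Put $Q_h=I/n_h+U_hU_h^\T$ and multiply the batch by $\bigotimes_hQ_h^{1/2}$. Its trace-one factors are then $\varrho_h(G_h)$, where
\[
\varrho_h(G')=\frac{Q_h^{1/2}G'Q_h^{1/2}}{\tr(Q_hG')}.
\]
Compute $\hat\rho_h$ from the transformed batch, and let $\hat G_h$ minimise $\|\varrho_h(G')-\hat\rho_h\|_F$ over $\mathcal G_h$. Put
\[
\delta_h=\|\hat\rho_h-\varrho_h(G_h)\|_F,\qquad W=\frac{\hat G_h}{\tr(Q_h\hat G_h)}-\frac{G_h}{\tr(Q_hG_h)} .
\]
Then $\|Q_h^{1/2}WQ_h^{1/2}\|_F\le2\delta_h$. Since $I\preceq n_hQ_h$ and $U_hU_h^\T\preceq Q_h$,
\[
\|W\|_F\le2n_h\delta_h,\qquad\|WU_h\|_F\le2\sqrt{n_h}\,\delta_h,\qquad|\tr W|/n_h\le2\sqrt{n_h}\,\delta_h .
\]
Now $\hat G_h-G_h=\tr(Q_h\hat G_h)\{W-(\tr W/n_h)G_h\}$ and $\tr(Q_h\hat G_h)\le6$. Hence
\begin{equation}\label{round}
\|\hat G_h-G_h\|_F\le Cn_h\delta_h,\qquad\|(\hat G_h-G_h)U_h\|_F\le C\sqrt{n_h}\,\delta_h .
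\end{equation}

Let $J=\lceil\log_2d\rceil$. Perform rounds $k=0,\dots,J$ on disjoint batches of sizes $m_k=\lfloor2^{k-J-1}m\rfloor$. In round $0$ take $U_h=0$ and $Y_h^{(0)}=\hat G_h^{-1}$. In round $k\ge1$ take $U_h=Y_h^{(k-1)}V_h$ and
\[
Y_h^{(k)}=\Pi_h\big(Y_h^{(k-1)}+I-\hat G_hY_h^{(k-1)}\big).
\]
Here $\Pi_h$ is the projection on the convex set $\mathcal Y_h$ in the Euclidean norm $Y\mapsto\|YV_h\|_F$. It is nonexpansive and fixes $G_h^{-1}$. We have the identity
\[
Y+I-\hat G_hY-G_h^{-1}=(I-G_h)(Y-G_h^{-1})-(\hat G_h-G_h)Y .
\]
Let $\Phi_k^2=\sum_h\|(Y_h^{(k)}-G_h^{-1})V_h\|_F^2$, and let $Z_k$ be the value of $Z$ in round $k$. Conditioning on the earlier rounds gives $\E Z_k^2\le\kappa/m_k\le2^{J-k+2}\kappa/m$. In particular, all the $Z_k$ are at most $1/2$ except with probability $C\kappa d/m$. In that case \eqref{Z} and \eqref{round} give
\[
\Phi_0\le CdZ_0,\qquad\Phi_k\le\Phi_{k-1}/10+C\sqrt d\,Z_k .
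\]
Since $\sqrt d\le2^J$, it follows that $\Phi_J\le C\sqrt d\sum_{k=0}^J5^{k-J}Z_k$. By Minkowski's inequality, the right side has second moment at most $C\kappa d/m$.

Finally put $X_h=B_h^{1/2}Y_h^{(J)}B_h^{1/2}$, so that $B_h/2\preceq X_h\preceq2B_h$ and $X_h/4\preceq\Sigma_h^{-1}\preceq4X_h$. With $\Delta=\Sigma_h^{-1}-X_h$,
\[
\Lambda_h=\frac{\tr(X_h^{-1}\Delta X_h\Delta)}{\|X_h\|_F^2}\le\frac{16\tr(B_h^{-1}\Delta B_h\Delta)}{\|B_h\|_F^2}=16\|(Y_h^{(J)}-G_h^{-1})V_h\|_F^2 .
\]
Apply Lemma \ref{scale}, with $M$ the second moment matrix of the fourth group. We have $\Lambda\le16\Phi_J^2$, and $\E\zeta^2\le\kappa/m$ by Lemma \ref{bessel}(ii). Markov's inequality gives the bound for $L_F^-$.

\medskip\noindent\emph{One estimator for all six losses.} Number the losses $L_{(1)},\dots,L_{(6)}$. Let $A_{(k)}$ be the estimator just obtained for $L_{(k)}$, and $N_{(k)}$ the corresponding dimension. For positive definite Kronecker products $\Sigma'$ put
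\[
\Psi(\Sigma')=\max_k\frac{\min\{1,L_{(k)}(A_{(k)},\Sigma')\}}{\sqrt{N_{(k)}}} .
\]
We have shown that $\Pp(\Psi(\Sigma)>x)\le C\kappa/(Tx^2)$ for all $x>0$. Choose $\hat\Sigma$ with $\Psi(\hat\Sigma)\le\inf\Psi+T^{-1/2}$.

Fix $k$ and $r\le1$, and let $x=r/(8\sqrt{N_{(k)}})$. The claim is trivial if $x<T^{-1/2}$. Otherwise, on the event $\Psi(\Sigma)\le x$, we have $L_{(k)}(A_{(k)},\Sigma)\le r/8$ and $L_{(k)}(A_{(k)},\hat\Sigma)\le r/4$. In the relevant norm this gives $\|\hat\Sigma^{\pm1}\|\le\frac43\|A_{(k)}\|\le\frac32\|\Sigma^{\pm1}\|$. By the triangle inequality, the loss of $\hat\Sigma^{\pm1}$ is at most $r/8+3r/8\le r$.\qed

\subsection{Proof of Theorem \ref{main}(ii)}

\emph{The distributions.} Let $p=4/\kappa$ and $T'=pT$, and take integers $m_h$ with $\sum_h1/m_h\le1/8$. Let $W_h$ be the second moment matrix of $m_h$ independent $N(0,\Sigma_h)$ vectors. Let $\xi$ be Bernoulli with mean $p$ and let $g\sim N(0,I_n)$, all independently. Put
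\[
y=\xi p^{-1/2}(W_1\otimes\cdots\otimes W_v)^{1/2}g .
\]
This vector has mean zero and covariance matrix $\Sigma=\bigotimes_h\Sigma_h$. For positive semidefinite $P$ we have $\E\langle P,W_h\rangle^2\le(1+2/m_h)\langle P,\Sigma_h\rangle^2$. Applying this conditionally to one factor at a time gives, for every $u\in\R^n$,
\[
\E(u^\T y)^4\le\frac3p\prod_h\Big(1+\frac2{m_h}\Big)(u^\T\Sigma u)^2\le\frac{3e^{1/4}}4\kappa(u^\T\Sigma u)^2\le\kappa(u^\T\Sigma u)^2 .
\]

We take $\Sigma_h=\Gamma_h^{\pm1}$, with the sign of the loss under study, so that the target is $\Gamma=\bigotimes_h\Gamma_h$. The $\Gamma_h$ will be indexed by a vector $\omega$ of signs and will satisfy $\|\Gamma_h-I\|_{\ell_2}\le1/2$. Changing one sign will affect only one factor $\Gamma_h$, by at most $\sqrt8\,\epsilon_h$ in the Frobenius norm.

The sample is a function of the $\xi$'s, the $g$'s, and the normal vectors belonging to the observations with $\xi=1$. By (B5), changing one sign therefore changes its law by a divergence of at most $24T'm_h\epsilon_h^2$. In each case below this is at most $1/2$ when the absolute constant $c_0$ is small, so that (B6) applies.

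Given an estimator $A$, let $\Gamma(\hat\omega)$ be a member of the family nearest to $A$. Then $\|A-\Gamma(\omega)\|\ge\frac12\|\Gamma(\hat\omega)-\Gamma(\omega)\|$. Let $k_h$ be the number of signs in factor $h$ at which $\hat\omega$ and $\omega$ differ. Put $\alpha=\min\{1,\sqrt{N_\bullet/T'}\}$.

\medskip\noindent\emph{The $\ell_1$ norm.} Let $\Gamma_h=I+\epsilon_hS_h$, where $S_h$ is symmetric with zero diagonal and signs elsewhere. Take $m_h=\lceil8N_1/n_h^2\rceil$ and $\epsilon_h=c_0\alpha n_h/N_1$. Then $T'm_h\epsilon_h^2\le9c_0^2$ and $\sum_h\epsilon_hn_h=c_0\alpha$, whence $\|\Gamma\|_1\le ne^{c_0}$. The entries whose row and column indices differ in exactly one factor give
\begin{equation}\label{sep1}
\|\Gamma(\hat\omega)-\Gamma(\omega)\|_1\ge4n\sum_h\epsilon_hk_h/n_h .
\end{equation}
Factor $h$ has $n_h(n_h-1)/2$ signs. By (B6), the right side is at least $cn\alpha$ with probability at least $1/7$.

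\medskip\noindent\emph{The spectral norm.} Let $\Gamma_h=I+\epsilon_h(e_1\omega_h^\T+\omega_he_1^\T)$, where $\omega_h\in\{0\}\times\{\pm1\}^{n_h-1}$. Take $m_h=\lceil8N_{\ell_2}/n_h\rceil$ and $\epsilon_h=c_0\alpha\sqrt{n_h}/N_{\ell_2}$. Then $T'm_h\epsilon_h^2\le9c_0^2$ and $\sum_h\epsilon_h\sqrt{n_h}=c_0\alpha$, whence $\|\Gamma\|_{\ell_2}\le e^{c_0}$. Put $u_h=\{e_1+(\hat\omega_h-\omega_h)/(2\sqrt{k_h})\}/\sqrt2$, or $u_h=e_1$ if $k_h=0$. Testing on $\bigotimes_hu_h$ gives
\begin{equation}\label{sep2}
\|\Gamma(\hat\omega)-\Gamma(\omega)\|_{\ell_2}\ge\prod_h(1+\epsilon_h\sqrt{k_h})-\prod_h(1-\epsilon_h\sqrt{k_h})\ge\sum_h\frac{\epsilon_hk_h}{\sqrt{n_h-1}} .
\end{equation}
By (B6), this is at least $c\alpha$ with probability at least $1/7$.

\medskip\noindent\emph{The Frobenius norm.} Suppose $n_1=d$. Take $m_1=16$, and $m_h=16v$ and $\Gamma_h=I$ for $h>1$. Let $S$ be a sign matrix as in the $\ell_1$ case, and call it \emph{good} if $\|S\|_{\ell_2}\le C_0\sqrt d$. By (B7), we can choose $C_0$ so that a uniformly drawn $S$ is good with probability at least $19/20$.

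Put $\Gamma_1=I+\epsilon_1\Pi(S)$, where $\epsilon_1=c_0\alpha/\sqrt d$ and $\Pi$ is the Frobenius projection on the symmetric matrices of spectral norm at most $C_0\sqrt d$. Then $T'm_1\epsilon_1^2\le16c_0^2$, and $\Pi$ is nonexpansive, so (B6) applies. This time choose $\hat\omega$ among the good patterns. With probability at least $1/7-1/20>1/12$, the true pattern is good and $k_1\ge d(d-1)/16$. In that case
\[
\|\Gamma(\hat\omega)-\Gamma(\omega)\|_F^2=8\epsilon_1^2k_1n/d\ge cn\alpha^2,\qquad\text{while}\quad\|\Gamma\|_F^2\le9n/4 .
\]

In each case some $\omega$ attains the probability averaged over $\omega$, which proves (ii). The last statement of the theorem follows from (ii) and from integrating (i) over $r$.\qed

\subsection{Proof of Theorem \ref{qf}}\label{sec:qf}

Take $M=M_T$ and $\tr\Sigma_h=n_h$. When $Z\le1/2$, Assumption \ref{bounded} gives $\|E_h\|_F\le C\|D_h\|_F$. By Lemma \ref{perturb}, all six losses of $\tilde\Sigma^{\pm1}$ are at most $C\sqrt v\,Z$ whenever this quantity is small. Recall that $v\le\log_2n$.

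For part (ii), $\E Z^2\le(\kappa+1)/T$, which proves the first claim. The bound for $\check\Sigma$ is Theorem \ref{frob}. For $\check\Theta$, apply Lemma \ref{scale} with $X=R^{-1}$ and $M=M'$. Here $\Lambda\le\sum_h\|E_h\|_F^2=O_p(1/T)$, where the $E_h$ refer to the first half of the sample, and $\zeta=O_p(T^{-1/2})$.

For the other two parts, note that $\tr D$ and the entries of $\PTR_h(D)$ have the form $\langle D,A\rangle$, where $A$ is symmetric, has nonnegative entries and satisfies $\|A\|_{\ell_2}\le1$. For such $A$ we have $\tr(A\Sigma A\Sigma)\le\|\Sigma\|_F^2$. In part (iii), the entrywise condition gives $\var(\dot y_t^\T A\dot y_t)\le2C\tr(A\Sigma A\Sigma)$. So \eqref{var} yields $\E Z^2\le Cv\|\Sigma\|_F^2/\{T(\tr\Sigma)^2\}$, as required.

In part (i), $T^{-1}\sum_t\E\|\dot y_t\|_2^6\le C(\tr\Sigma)^3$ and $|\dot y_t^\T A\dot y_t|\le\|\dot y_t\|_2^2$. So $\E Z^2\le Cv/T$, which gives the rate $v/\sqrt T$.

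It remains to improve this for the Frobenius norm. Put $\Delta_h=\tilde\Sigma_h^{\pm1}-\Sigma_h^{\pm1}$ and
\[
a_h=\frac{\langle\Delta_h,\Sigma_h^{\pm1}\rangle}{\|\Sigma_h^{\pm1}\|_F^2},\qquad b_h=\frac{\|\Delta_h\|_F^2}{\|\Sigma_h^{\pm1}\|_F^2}\ge a_h^2,\qquad\chi=\hat\tau^{\pm1}\prod_h(1+a_h).
\]
Expanding the square gives
\[
L_F^\pm(\tilde\Sigma^{\pm1},\Sigma)^2=(\chi-1)^2+\chi^2\Big\{\prod_h\Big(1+\frac{b_h-a_h^2}{(1+a_h)^2}\Big)-1\Big\}.
\]
Both $(\hat\tau-1)^2$ and $\sum_hb_h$ are $O_p(v/T)$. It therefore suffices to show that $\sum_ha_h=O_p(\sqrt{v/T})$.

Uniformly in $h$ we have $a_h=\langle C_h,D_h\rangle/\hat\tau+O(\|D_h\|_F^2)$, where $C_h$ is $n_h\Sigma_h/\|\Sigma_h\|_F^2$ or $-n_h\Sigma_h^{-3}/\|\Sigma_h^{-1}\|_F^2$. These matrices are bounded, and
\[
\sum_h\langle C_h,D_h\rangle=\langle A,D\rangle,\qquad\text{where now}\quad A=\sum_h\big(C_h-\langle C_h,\rho_h\rangle I\big)^{[h]} .
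\]
In a product eigenbasis of $\Sigma$, the ratio $\tr(\Sigma A^k)/\tr\Sigma$ is the $k$th moment of a sum of $v$ independent, centred, bounded variables. It is thus at most $Cv^{k/2}$ for $k=2,4$. Hence $\tr(A\Sigma A\Sigma)\le Cv(\tr\Sigma)^2$. Also $(x^\T Ax)^2\le\|x\|_2^3(x^\T A^4x)^{1/2}$, so by Cauchy--Schwarz
\[
\frac1T\sum_t\E(\dot y_t^\T A\dot y_t)^2\le\big\{C(\tr\Sigma)^3\tr(\Sigma A^4)\big\}^{1/2}\le Cv(\tr\Sigma)^2 .
\]
By \eqref{var}, $\E\langle A,D\rangle^2\le Cv/T$, which completes the proof.\qed

\subsection{Proof of Theorem \ref{lower2}}

Let $\Gamma_h$ be the $2\times2$ matrix with unit diagonal and off-diagonal entry $\epsilon\omega_h$, where $\omega_h=\pm1$. Inequalities \eqref{sep1} and \eqref{sep2} apply to this family. In addition,
\[
\|\Gamma(\hat\omega)-\Gamma(\omega)\|_F^2\ge4n\epsilon^2\sum_hk_h,\qquad\|\Gamma\|_F^2=n(1+\epsilon^2)^v .
\]
Suppose that changing one sign changes the law of the sample by a divergence of at most $1/2$. By (B6), with probability at least $1/7$ the Frobenius loss is at least $c\epsilon\sqrt v$, provided $v\epsilon^2\le1$. Likewise the other losses are at least $c\epsilon v$, provided $v\epsilon\le1$.

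For (i), let $y=\eta_0\bigotimes_h(1,\eta_h)^\T$, where the $\eta$'s are independent random signs with $\E\eta_0=0$ and $\E\eta_h=\pm\epsilon\omega_h$, according to the sign of the loss. Then $\Sigma=\Gamma$ in the first case and $\Sigma^{-1}=(1-\epsilon^2)^{-v}\Gamma$ in the second. The divergence is at most $CT\epsilon^2$. Take $\epsilon=c_0\min\{T^{-1/2},v^{-1/2}\}$ for the Frobenius norm and $\epsilon=c_0\min\{T^{-1/2},v^{-1}\}$ for the others.

For (ii), let $y\sim N(0,\Gamma^{\pm1})$. The divergence is $Tn/2$ times that between the two versions of the changed factor, so it is at most $12nT\epsilon^2$ by (B5). Take $\epsilon=c_0/\sqrt{nT}$, which gives $v\epsilon\le2c_0$.\qed

\section{Auxiliary Results}

We use the following standard facts.
\begin{enumerate}[(B1)]
\item (Donsker--Varadhan.) For probability measures $\nu,\pi$ and bounded measurable $f$, $\int f\,d\nu\le\KL(\nu\|\pi)+\log\int e^fd\pi$.
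\item (Warren, 1968; see Goldberg and Jerrum, 1995.) If $k\ge p$, then $k$ real polynomials of degree at most $2$ in $p$ variables realise at most $(16ek/p)^p$ sign patterns in $\{-1,0,1\}^k$.
\item (Vapnik--Chervonenkis; Devroye et al., 1996, Theorem 12.5.) Suppose that a class of sets picks out at most $S$ subsets from any $K$ points. For $K$ i.i.d.\ observations, the largest deviation between frequency and probability over the class exceeds $\epsilon$ with probability at most $8Se^{-K\epsilon^2/32}$.
\item (Vershynin, 2018, Chapter 4.) The unit sphere of $\R^p$ has a subset $\mathcal N$ of at most $9^p$ points such that $\|\Delta\|_{\ell_2}\le2\max_{u\in\mathcal N}|u^\T\Delta u|$ for all symmetric $\Delta$.
\item Since $p-1-\log p=\int_1^p(1-1/t)\,dt$ for $p>0$,
\begin{equation}\label{phi}
\frac{(p-1)^2}{2\max(1,p)}\le p-1-\log p\le\frac{(p-1)^2}{2\min(1,p)} .
\end{equation}
Hence, if $\Gamma$ and $\Gamma'$ have eigenvalues in $[1/2,3/2]$, then $\KL(N(0,\Gamma^{\pm1})\|N(0,\Gamma'^{\pm1}))\le3\|\Gamma-\Gamma'\|_F^2$.
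\item (Assouad; see Tsybakov, 2009, Section 2.7.) Let $\omega$ be a uniformly distributed sign vector. Suppose that the laws of the data under any two vectors differing in one sign have divergence at most $1/2$. By Pinsker's inequality, any estimator $\hat\omega$ gets each sign wrong with probability at least $1/4$. So for any nonnegative weights, the wrong signs carry at least $1/8$ of the total weight with probability at least $1/7$.
\item (Vershynin, 2018, Section 4.4.) A symmetric $d\times d$ matrix $S$ with zero diagonal and independent fair signs above it satisfies $\E\|S\|_{\ell_2}\le C\sqrt d$.
\end{enumerate}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Abdalla, P. and N. Zhivotovskiy (2022). Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.

Ambainis, A. and J. Emerson (2007). Quantum $t$-designs: $t$-wise independence in the quantum world. \emph{22nd IEEE Conference on Computational Complexity}.

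Catoni, O. and I. Giulini (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

Devroye, L., L. Gy\"orfi and G. Lugosi (1996). \emph{A Probabilistic Theory of Pattern Recognition}. Springer.

Franks, C., R. Oliveira, A. Ramachandran and M. Walter (2021). Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.

Goldberg, P. and M. Jerrum (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning} 18, 131--148.

Hafner, C., O. Linton and H. Tang (2020). Estimation of a multiplicative correlation structure in the large dimensional case. \emph{Journal of Econometrics} 217.

He, H. and G. Cheng (2026). Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488.

Linton, O. and H. Tang (2019). Estimation of the Kronecker covariance model by quadratic form. arXiv:1906.08908; published in \emph{Econometric Theory}.

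Lugosi, G. and S. Mendelson (2019). Mean estimation and regression under heavy-tailed distributions: a survey. \emph{Foundations of Computational Mathematics} 19, 1145--1190.

McCormack, A. and P. Hoff (2023). Information geometry and asymptotics for Kronecker covariances. arXiv:2308.02260.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probability Theory and Related Fields} 166, 1175--1194.

Oliveira, R. I. and Z. F. Rico (2022). Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. arXiv:2209.13485.

Puchkin, N. and M. Rakhuba (2024). Dimension-free structured covariance estimation. arXiv:2402.10032.

Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Warren, H. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the American Mathematical Society} 133, 167--178.

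Wiesel, A. (2012). Geodesic convexity and covariance estimation. \emph{IEEE Transactions on Signal Processing} 60, 6182--6189.

Zhivotovskiy, N. (2021). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. arXiv:2108.08198.
\par}
\end{document}
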